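\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\kk}{\Bbbk}
\newcommand{\dend}{\operatorname{Dend}}
\newcommand{\pdend}{\mathbb{P}\!\operatorname{Dend}}
\newcommand{\mld}{\operatorname{Mould}}
\newcommand{\bim}{\operatorname{Bimould}}
\newcommand{\NCP}{\operatorname{NCP}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\ARI}{\mathrm{ARI}}
\newcommand{\ARIT}{\mathrm{ARIT}}
\newcommand{\und}{\backslash}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

\title{Anticyclic operads of bimoulds\\ and the factorization of dendriform operations}
\author{Claude}
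\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  An operad structure is defined by residues on all rational bimoulds,
  and its maximal anticyclic suboperads are determined. One of them
  contains Chapoton's operad of moulds, and those attached to flexion
  units contain the Dendriform operad. The image of the Dendriform
  operad in moulds is then described by equations. It is deduced that
  the whole Dendriform operad, seen up to scalars as an operad in sets,
  is the free product of the operad of non-crossing plants and a free
  operad.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

This article develops the link between operads and Ecalle's moulds that
was found by Chapoton \cite{Ch}. He made rational functions in
$u_1,\dots,u_n$ into an anticyclic operad $\mld$, and embedded Loday's
Dendriform operad $\dend$ in it. His main theorem concerns the two
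dendriform products and their sum. The operad in sets that they
generate is the operad $\NCP$ of non-crossing plants, and it is
presented by four quadratic relations.

Later work has given presentations for other particular generators:
formal fractions \cite{CHN}, bicoloured configurations \cite{CG} and
decorated cliques \cite{Gi}. When these generators are realized as
moulds, they are products of powers of the sums $u_i+\dots+u_j$.
Further suboperads and variants of $\mld$ appear in
\cite{CHNT,Lo2,MNT}, always with one row of variables. Ecalle's theory
\cite{Ec1} uses bimoulds, which have two rows, and it is remarked in
\cite{Ch} that the operadic setting does not seem to reach them.

Our first result is that it does. A residue formula defines an operad,
without unit, on all rational bimoulds (Theorem \ref{operad}). We find
all its maximal anticyclic suboperads (Theorem \ref{maximal}). One of
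them contains $\mld$ (Theorem \ref{iota}). Every meromorphic flexion
unit with a pole in the second variable, including the elliptic ones,
gives an anticyclic embedding of $\dend$ (Theorem \ref{flexion}).

We then determine which moulds are dendriform. They are characterized
by their weight, their poles and their behaviour at infinity (Theorem
\ref{equations}).

This leads to the main result, which extends Chapoton's presentation
from three binary operations to all dendriform operations of all
degrees. Call an operation prime if it is not a composite. Up to
scalars, \textit{the four relations of $\NCP$ imply every equality
  between composites of prime elements of $\dend$} (Theorem
\ref{main}). So each element of $\dend$ has a unique factorization into
non-crossing plants and other primes.

In the last section, Chapoton's formula for the $\ARI$ bracket is
extended to all bimoulds. We also show that passing to suboperads
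cannot be avoided: no anticyclic operad on the space of all bimoulds is
compatible with the push and the three basic products (Theorem
\ref{nogo}).

Several ideas come from elsewhere. The algebra generated by a flexion
unit and its basis of binary trees are due to Ecalle \cite{Ec1,Ec2};
what is added here is the operad that surrounds them. Residues are used
to solve the equation of flexion units in \cite{Po}. The induction in
\S\ref{eqs} is modelled on the recursion for scattering amplitudes of
\cite{BCFW}. The treatment of crossing cuts in \S\ref{sets} is in the
spirit of \cite{CE}.

\smallskip
MSC 2020: 18M65, 18M80, 05C05.

\section{Notations and background}

The ground field $\kk$ has characteristic zero, and operads are
non-symmetric. As in \cite{Ch}, the arity is called the \textit{degree}
and the degree of homogeneity is called the \textit{weight}. We write
$u_{i\dots j}=u_i+\dots+u_j$ and, in degree $n$, $u_0=-u_{1\dots n}$.

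An operad with unit $\mathbf 1$ is \textit{anticyclic} if it carries
linear maps $\tau$ such that $\tau^{n+1}=\mathrm{id}$ in degree $n$,
$\tau(\mathbf 1)=-\mathbf 1$ and, for $g$ of degree $n$,
\begin{align}
  \label{A1}
  \tau(f\circ_i g)&=\tau(f)\circ_{i-1}g\qquad (i\geq 2),\\
  \label{A2}
  \tau(f\circ_1 g)&=-\tau(g)\circ_n\tau(f).
\end{align}

The operad $\dend$ has two generators $L$ and $R$ of degree $2$. With
$M=L+R$, it is defined by the first three of the relations
\begin{equation}
  \label{four}
  \begin{aligned}
    L\circ_1M&=L\circ_2L, & R\circ_1L&=L\circ_2R,\\
    R\circ_1R&=R\circ_2M, & M\circ_1M&=M\circ_2M,
  \end{aligned}
\end{equation}
the fourth being their sum. It has a basis indexed by planar binary
trees \cite{Lo1}, and it is anticyclic with $\tau(L)=R$ and
$\tau(R)=-M$ \cite{Ch0}.

\subsection{Moulds}

We use the following results of \cite{Ch}.
\begin{itemize}
\item The spaces $\mld(n)=\kk(u_1,\dots,u_n)$ form an anticyclic
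  operad. The unit is $1/u_1$, one has $\tau(f)=f(u_0,\dots,u_{n-1})$,
  and, with $U=u_{i\dots i+n-1}$,
  \begin{equation}
    \label{compmould}
    f\circ_ig=U\,f(u_1,\dots,u_{i-1},U,u_{i+n},\dots)\,g(u_i,\dots,u_{i+n-1}).
  \end{equation}
\item Sending $L$ to $1/(u_1u_{1\dots2})$ and $R$ to
  $1/(u_2u_{1\dots2})$ embeds $\dend$ in $\mld$ as an anticyclic
  suboperad. A tree is sent to $\prod 1/u_{i\dots j}$, where $[i,j]$
  runs over the intervals covered by its inner vertices. We identify
  $\dend$ with its image.
\item The operad in sets $\NCP$ generated by $L,R,M$ is presented by
  the relations (\ref{four}). Its generating series $P$ satisfies
  $x=(P-P^2-P^3)/(1+P)^2$.
\end{itemize}

\subsection{Bimoulds}

A \textit{bimould} of degree $n\geq1$ is a rational function
$f(w_1,\dots,w_n)$ of pairs $w_j=(u_j,v_j)$. To include transcendental
examples, we allow power series in a parameter $\eps$ and set
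\begin{equation}
  \bim(n)=\kk(u_1,v_1,\dots,u_n,v_n)[[\eps]].
\end{equation}
Poles, residues, limits and the word ``polynomial'' are understood
coefficient by coefficient, and compositions are
$\kk[[\eps]]$-bilinear. Everything below also holds without $\eps$.

We write $w_j-z$ for $(u_j,v_j-z)$. With one more variable $v_0$, let
\begin{equation}
  f[w_0,\dots,w_n]=f(w_1-v_0,\dots,w_n-v_0).
\end{equation}
Thus bimoulds are the functions of $w_0,\dots,w_n$ that are invariant
under a common translation of the $v_j$. Ecalle's \textit{push} is
\begin{equation}
  \tau(f)[w_0,\dots,w_n]=f[w_n,w_0,\dots,w_{n-1}].
\end{equation}

For $f$ of degree $m$ and $g$ of degree $n$, there are three products:
\begin{align*}
  \MU(f,g)&=f(w_1,\dots,w_m)\,g(w_{m+1},\dots,w_{m+n}),\\
  f/g&=f(w_1-v_{m+1},\dots,w_m-v_{m+1})\,
       g((u_{1\dots m+1},v_{m+1}),w_{m+2},\dots),\\
  f\und g&=f(w_1,\dots,w_{m-1},(u_{m\dots m+n},v_m))\,
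       g(w_{m+1}-v_m,\dots,w_{m+n}-v_m).
\end{align*}
On moulds, they are expressed in \cite{Ch} by the operad structure:
\begin{equation}
  \label{three}
  \MU(f,g)=(M\circ_2g)\circ_1f,\quad
  f/g=g\circ_1(L\circ_1f),\quad
  f\und g=f\circ_m(R\circ_2g).
\end{equation}

For $E$ of degree $1$, let $L_E=E/E$, $R_E=E\und E$ and $M_E=\MU(E,E)$.
One says that $E$ is a \textit{flexion unit} \cite{Ec1} if
\begin{equation}
  E(-u,-v)=-E(u,v)\qquad\text{and}\qquad L_E+R_E=M_E.
\end{equation}

\begin{remark}\rm
  \label{examples}
  By \cite{Po}, the flexion units that are meromorphic near the origin
  of $\mathbb{C}^2$ are the elliptic Kronecker function,
  $\cot u+\cot v$ and $a/u+b/v$, up to rescaling $u$, $v$, $E$ and
  multiplying by $\exp(cuv)$. Each has the form $a/u+b/v$ plus a
  holomorphic function. Hence $\eps E(\eps u,\eps v)$ is a flexion unit
  in $\bim(1)$, equal to $b/v$ plus a polynomial in $v$. The case $b=0$
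  is that of $1/u$, the unit of $\mld$. This classification only serves
  to provide examples.
\end{remark}

\section{The Bimould operad}

Let $f\in\bim(m)$, $g\in\bim(n)$ and $1\leq i\leq m$. Put $N=m+n-1$,
$U=u_{i\dots i+n-1}$ and
\begin{align}
  F(z)&=f[w_0,\dots,w_{i-1},(U,z),w_{i+n},\dots,w_N],\\
  G(z)&=g[(-U,z),w_i,\dots,w_{i+n-1}].
\end{align}
We define
\begin{equation}
  \label{comp}
  (f\circ_ig)[w_0,\dots,w_N]=-\sum_{\alpha}\res_{z=\alpha}F(z)G(z),
\end{equation}
where $\alpha$ runs over all the finite poles of $G$, in an algebraic
closure. The sum is invariant under the Galois group and under
translation of the $v_j$. It is therefore a bimould.

Let $K=\kk(u_1,\dots,u_N)$ and $V=\{v_i,\dots,v_{i+n-1}\}$.

\begin{lemma}
  \label{generic}
  Every pole $\alpha$ of $G$ is algebraic over $K(V)$, and is
  transcendental over $K(V')$ for every set $V'$ of indeterminates
  disjoint from $V$.
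\end{lemma}

\begin{proof}
  The denominator of $G$ is a non-zero polynomial over $K$ in the
  differences $v_j-z$, with $v_j\in V$. So $\alpha$ is algebraic over
  $K(V)$ but not over $K$. An element algebraic over both $K(V)$ and
  $K(V')$ is algebraic over $K$.
\end{proof}

In particular $F$ and $G$ have no common pole, and (\ref{comp}) can be
written
\begin{equation}
  \label{oper}
  f\circ_ig=D_gF,\qquad D_gF=\sum_{\alpha,r}c_{\alpha,r}F^{(r)}(\alpha).
\end{equation}
Here the $c_{\alpha,r}$ are algebraic over $K(V)$ and depend only on
the principal parts of $G$.

\begin{theorem}
  \label{operad}
  The maps $\circ_i$ make $\bim$ into an operad without unit. The push
  satisfies {\rm(\ref{A1})}.
\end{theorem}

\begin{proof}
  By bilinearity, one can assume that $\eps$ does not occur. Let $h$ be
  a third bimould. Its operator $D_h$ acts on a variable $y$, by
  derivatives followed by substitutions $y\mapsto\beta$. By Lemma
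  \ref{generic}, each substitution is an embedding of fields. It fixes
  the algebraic closure of the field generated over $K$ by $z$ and the
  $v_j$ which are not inputs of $h$.

  Suppose first that $g$ and $h$ are inserted in two different inputs
  of $f$, with variables $z$ and $y$. In either order, the result is
  \begin{equation}
    \sum_{\alpha,r,\beta,s}c_{\alpha,r}\,c'_{\beta,s}\,
    \partial_z^r\partial_y^sF(\alpha,\beta),
  \end{equation}
  where the $c'_{\beta,s}$ are the coefficients of $D_h$.

  Suppose now that $h$ is inserted in an input of $g$, so that
  $G=G(z,y)$. For a rational function $X(z)$, let $\Lambda(X)$ be the
  sum of the residues of $FX$ at the poles of $F$ and at infinity. By
  the residue theorem and Lemma \ref{generic},
  \begin{equation}
    (f\circ_ig)\circ_{i+j-1}h=D_h\Lambda(G),\qquad
    f\circ_i(g\circ_jh)=\Lambda(D_hG).
  \end{equation}
  The poles of $F$ and its Laurent coefficients are constants for
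  $\partial_y$ and are fixed by the embeddings $y\mapsto\beta$. These
  operations therefore commute with Laurent expansion in $z$ at the
  points in question, and so with $\Lambda$. Hence the two sides agree.

  Finally, for $i\geq2$, both sides of (\ref{A1}) are given by
  (\ref{comp}) with the same two functions of $z$.
\end{proof}

The axiom (\ref{A2}) is more delicate. Put $U=u_0+\dots+u_{n-1}$ and
\begin{equation}
  F(z)=f[w_N,(U,z),w_n,\dots,w_{N-1}],\quad
  G(z)=g[(-U,z),w_0,\dots,w_{n-1}].
\end{equation}
Then $-\tau(f\circ_1g)$ is the sum of the residues of $FG$ at the poles
of $G$, and $-\tau(g)\circ_n\tau(f)$ is the sum at the poles of $F$.
Therefore
\begin{equation}
  \label{defect}
  \tau(f\circ_1g)+\tau(g)\circ_n\tau(f)=\res_{z=\infty}F(z)G(z).
\end{equation}

\subsection{The anticyclic suboperads}

Let us call \textit{Cauchy kernel} a bimould $E$ of degree $1$ such
that $E-1/v$ is polynomial in $v$ and $E(-u,-v)=-E(u,v)$. For such an
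$E$ and any bimoulds $f,g$, formula (\ref{comp}) gives $f\circ_iE=f$
and
\begin{equation}
  \label{cauchy}
  E\circ_1g=\sum_\alpha\res_{z=\alpha}E(u_0,v_0-z)\,G(z).
\end{equation}
So $E\circ_1g$ is the linear combination of the functions
$\partial_{v_0}^rE(u_0,v_0-\alpha)$ that has the same principal parts
in $v_0$ as $g$.

Let $\bim_E$ be the space of bimoulds $f$ such that
$E\circ_1\tau^j(f)=\tau^j(f)$ for all $j$. This means that, as a
function of any one variable $v_j$ with $0\leq j\leq n$, the bimould
$f$ is a linear combination of derivatives of functions
$E(u_j,v_j-\alpha)$.

For instance, $\bim_{1/v}$ consists of all bimoulds that vanish at
infinity in each of $v_0,\dots,v_n$. For $E=1/u+1/v$, the condition is
that $f=c_j(1+u_j/v_j)+O(v_j^{-2})$ for some $c_j$ independent of
$v_j$. The position and order of the poles are free.

\begin{theorem}
  \label{maximal}
  For every Cauchy kernel $E$, the space $\bim_E$ is an anticyclic
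  operad with unit $E$. Conversely, every non-zero suboperad of $\bim$
  which has a unit and is anticyclic for the push is contained in
  exactly one $\bim_E$.
\end{theorem}

\begin{proof}
  Let $f,g\in\bim_E$. The sum of the finite residues of
  $E(U,z-\alpha)E(-U,z-\beta)$ is
  \begin{equation}
    E(-U,\alpha-\beta)+E(U,\beta-\alpha)=0.
  \end{equation}
  So its residue at infinity vanishes identically in $\alpha$ and
  $\beta$. Differentiating with respect to $\alpha$ and $\beta$, one
  sees that the right-hand side of (\ref{defect}) is zero. This proves
  (\ref{A2}) for $f$ and $g$.

  By (\ref{A1}) and (\ref{A2}), each $\tau^j(f\circ_ig)$ has the form
  $\pm f'\circ_{i'}g'$ with $f',g'\in\bim_E$. It is fixed by
  composition with $E$ on the left, by associativity. Hence $\bim_E$ is
  stable under composition, and the first statement follows.

  For the converse, let $e$ have degree $1$ and principal part
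  $\sum c_{a,r}\partial_v^r(v-a)^{-1}$. Put
  $\sigma(e)=\sum c_{a,r}\partial_v^rT_a$, where $T_a$ is the
  substitution $v\mapsto v-a$. In degree $1$, one has
  $f\circ_1e=\sigma(e)f$, and thus
  $\sigma(f\circ_1e)=\sigma(e)\sigma(f)$. These operators belong to a
  domain: it is the ring of power series in $\eps$ over the group
  algebra of a torsion-free abelian group, with coefficients in
  $\overline{\kk(u)}[\partial_v]$.

  Let $E$ be the unit of the given suboperad. As $E\circ_1E=E\neq0$,
  the operator $\sigma(E)$ is a non-zero idempotent, hence equals $1$.
  Together with $\tau(E)=-E$, this says that $E$ is a Cauchy kernel.
  The suboperad is contained in $\bim_E$ by definition. If it is also
  contained in $\bim_{E'}$, then $E=E'\circ_1E=E'$.
\end{proof}

\subsection{Moulds as bimoulds}

In degree $n$, let $p_n=-u_0u_1\cdots u_n$ and
$\omega=u_0v_0+\dots+u_nv_n$.

\begin{theorem}
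  \label{iota}
  The map $\iota(f)=p_nf/\omega$ is an injective morphism of anticyclic
  operads from $\mld$ to $\bim_{1/v}$.
\end{theorem}

\begin{proof}
  The bimould $\iota(f)$ vanishes at infinity in each $v_j$, and
  $\iota(1/u_1)=1/(v_1-v_0)$ is the unit. The map commutes with $\tau$
  because $p_n$ and $\omega$ are symmetric.

  In $\iota(f)\circ_i\iota(g)$, one has $F=A/(\omega'+Uz)$ and
  $G=B/(\omega''-Uz)$, where $\omega'+\omega''=\omega$. The factors $A$
  and $B$ depend only on the $u_j$, and $AB=p_N\,U\,(f\circ_ig)$ by
  (\ref{compmould}). The only pole of $G$ is $\omega''/U$. It
  contributes $AB/(U\omega)=\iota(f\circ_ig)$.
\end{proof}

\begin{remark}\rm
  Multiplying by $\omega/p_n$, one obtains an anticyclic operad on all
  bimoulds that stay finite at infinity in each $v_j$. On those which
  do not depend on the $v_j$, its composition is exactly
  (\ref{compmould}).
\end{remark}

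\section{The Dendriform operad}

\subsection{Embeddings attached to flexion units}

Let $E$ be a Cauchy kernel. In the bimould $a/E\und b$ below, we allow
$a$ or $b$ to be absent; it then counts as the constant $1$ of degree
$0$.

\begin{lemma}
  \label{insert}
  Let $f,a,b$ be any bimoulds, with $a$ of degree $p$ and $b$ of degree
  $q$. Let $r=i+p$. Then $f\circ_i(a/E\und b)$ is equal to
  \begin{multline}
    f(w_1,\dots,w_{i-1},(u_{i\dots r+q},v_r),w_{r+q+1},\dots)\\
    a(w_i-v_r,\dots,w_{r-1}-v_r)\,b(w_{r+1}-v_r,\dots,w_{r+q}-v_r).
  \end{multline}
\end{lemma}

\begin{proof}
  The only factor of $G$ that depends on $z$ is $E(U,v_r-z)$.
\end{proof}

When $g$ is inserted in $L_E$, $R_E$ or $M_E$ at an input that occurs
in only one factor $E$, the other factor can be taken out of the
residue. This gives, for all $f$ and $g$,
\begin{equation}
  \label{leaf}
  \begin{gathered}
    L_E\circ_1g=(E\circ_1g)/E,\qquad R_E\circ_2g=E\und(E\circ_1g),\\
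    (M_E\circ_2g)\circ_1f=\MU(E\circ_1f,E\circ_1g).
  \end{gathered}
\end{equation}
By Lemma \ref{insert}, the formulas (\ref{three}) therefore hold for
$f,g\in\bim_E$, with $L_E,R_E,M_E$ in place of $L,R,M$.

\begin{theorem}
  \label{flexion}
  Let $E$ be a Cauchy kernel. There is a morphism of anticyclic operads
  from $\dend$ to $\bim_E$ sending $L$ to $L_E$ and $R$ to $R_E$ if and
  only if $E$ is a flexion unit. This morphism is injective.
\end{theorem}

\begin{proof}
  For $j=0,1,2$, let $S_j=\prod_{l\neq j}E(u_l,v_l-v_j)$, where
  $0\leq l\leq2$. Then $M_E=S_0$, $R_E=-S_1$ and $L_E=-S_2$. Hence
  \begin{equation}
    \label{rot}
    \tau(L_E)=R_E,\qquad\tau(R_E)=-M_E,\qquad\tau(M_E)=-L_E.
  \end{equation}
  Lemma \ref{insert} gives $E\circ_1L_E=L_E$ and $E\circ_1R_E=R_E$. The
  two residues at $v_1$ and $v_2$ give $E\circ_1M_E=L_E+R_E$. So $L_E$
  and $R_E$ belong to $\bim_E$ exactly when $E$ is a flexion unit.

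  Assume that this is the case. By Lemma \ref{insert} and (\ref{leaf}),
  \begin{align}
    L_E\circ_1M_E&=M_E/E=L_E\circ_2L_E,\\
    R_E\circ_1L_E&=E/E\und E=L_E\circ_2R_E,\\
    R_E\circ_1R_E&=E\und M_E=R_E\circ_2M_E.
  \end{align}
  So the morphism exists. It commutes with $\tau$ on the generators by
  (\ref{rot}), hence everywhere.

  For a planar binary tree $T$ with subtrees $T_1$ and $T_2$, possibly
  empty, let $e_T=e_{T_1}/E\und e_{T_2}$. These bimoulds are in the
  image by (\ref{three}). Their number in degree $n$ is
  $\dim\dend(n)$, so it is enough to prove that they are independent
  for $\eps=0$. Now $e_T(w_1,\dots,w_n)$ has a pole along $v_r=0$ only
  if $T_1$ has degree $r-1$. The residue is then
  $e_{T_1}(w_1,\dots,w_{r-1})\,e_{T_2}(w_{r+1},\dots,w_n)$. These
  products are independent by induction on $n$.
\end{proof}

\subsection{Equations for dendriform moulds}
\label{eqs}

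Let us return to moulds, and write $u_i=x_i-x_{i-1}$. A mould of degree
$n$ becomes a translation-invariant function of $x_0,\dots,x_n$. We
place these variables at the vertices of a convex polygon, so that
$\tau$ is a rotation. A \textit{diagonal} is a pair of non-adjacent
vertices. Two diagonals \textit{cross} if their four ends are distinct
and alternate. An \textit{arc} is a non-empty proper set of consecutive
vertices. For an arc $I$, let $\deg_I f$ be the degree in $t$ of the
rational function obtained by adding $t$ to all $x_a$ with $a\in I$. It
is the same for $I$ and its complement.

Consider the following conditions on a mould $f$.
\begin{enumerate}
\item[(a)] The denominator of $f$ is a product of differences
  $x_a-x_b$, with any multiplicities.
\item[(b)] One has $\deg_If<0$ for every arc $I$.
\item[(c)] For any crossing diagonals $\{a,c\}$ and $\{b,d\}$, the
  Laurent expansion of $f$ in $x_a-x_c$ and $x_b-x_d$ has no term where
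  both exponents are negative.
\end{enumerate}
The expansion in (c) exists because of (a). Its coefficients depend on
one chosen end of each diagonal and on the remaining variables. The
choice of ends does not affect (c), since changing it can only raise
exponents. Condition (c) is an analogue of the Steinmann relations of
field theory.

\begin{theorem}
  \label{equations}
  A non-zero homogeneous mould of degree $n$ which satisfies {\rm(a)},
  {\rm(b)} and {\rm(c)} has weight at most $-n$. The space $\dend(n)$
  consists exactly of the moulds of weight $-n$ which satisfy these
  conditions.
\end{theorem}

\begin{proof}
  The denominator of a planar binary tree is the product of the
  $x_b-x_a$ over $n$ chords. These chords do not cross, and they
  connect all the vertices. So elements of $\dend(n)$ have weight $-n$
  and satisfy the three conditions.

  The rest is proved by induction on $n$. We start with $n=0$, where
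  there is one vertex and the functions are the constants. Let
  $n\geq1$, and let $f\neq0$ have weight $\lambda$ and satisfy the
  conditions. By (a) and (b), as a function of $x_0$ it has a pole at
  some $x_j$. Let $p\geq1$ be the order of this pole, and let
  \begin{equation}
    g=\big((x_0-x_j)^pf\big)\big|_{x_0=x_j}.
  \end{equation}
  This function is non-zero, has weight $\lambda+p$ and satisfies (a).
  By (c), it has no pole along $x_a=x_b$ for $0<a<j<b$. Hence
  \begin{equation}
    \label{split}
    g=\sum_r g'_r(x_1,\dots,x_j)\,g''_r(x_j,\dots,x_n),
  \end{equation}
  where the $g'_r$ and $g''_r$ are homogeneous moulds satisfying (a).
  Take a shortest such sum. Then each of the two families is linearly
  independent over $\kk$. As they involve disjoint sets of variables
  $u_i$, each remains independent over the field generated by the
  variables of the other.

  Let us show that each $g'_r$ satisfies (b) and (c) in the polygon
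  with vertices $1,\dots,j$. The argument for $g''_r$ is symmetric.

  For (b), one can assume that the arc $I$ avoids $j$, by taking the
  complement. It is then an arc of the large polygon which avoids $0$
  and $j$. Setting $x_0=x_j$ does not change the degree $\deg_I$ of the
  denominator of $(x_0-x_j)^pf$, and does not increase that of its
  numerator. So $\deg_Ig<0$. The $g''_r$ do not involve the variables
  of $I$, and their independence gives $\deg_Ig'_r<0$.

  For (c), let $\{a,c\}$ and $\{b,d\}$ be crossing diagonals of the
  small polygon. One can assume that $a$, $b$ and $d$ differ from $j$.
  Expand $f$ in $x_b$ at $x_d$. The coefficients of the negative powers
  have no pole along $x_a=x_c$. If $c=j$, they have no pole along
  $x_a=x_0$ either, because $\{a,0\}$ also crosses $\{b,d\}$. This
  expansion commutes with the passage from $f$ to $g$. So $g$ satisfies
  (c) for this pair. The $g''_r$ involve neither $x_a$ nor $x_b$, and
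  their independence gives (c) for each $g'_r$.

  By induction, $g'_r$ has weight at most $-(j-1)$ and $g''_r$ has
  weight at most $-(n-j)$. Therefore $\lambda\leq-(n-1)-p\leq-n$.

  Suppose that $\lambda=-n$. Then all these inequalities are
  equalities, for every pole $x_j$. So $p=1$, and by induction the
  $g'_r$ and $g''_r$ belong to $\dend$, or are constants of degree $0$.
  As $f$ vanishes for $x_0=\infty$, it is the sum of its principal
  parts in $x_0$. It is thus a sum of terms
  \begin{equation}
    \frac{g'_r\,g''_r}{x_0-x_j}
    =-\MU\Big(\frac1{u_1}\und g'_r,\;g''_r\Big),
  \end{equation}
  where a factor of degree $0$ acts as a scalar. These terms belong to
  $\dend$ by (\ref{three}).
\end{proof}

\section{Factorization in the category of sets}
\label{sets}

In this section, moulds are non-zero and are taken up to a scalar, and
a mould of degree $n$ is homogeneous of weight $-n$. They form an
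operad in sets, whose only element of degree $1$ is the unit. Let
$\pdend$ be the suboperad formed by the elements of $\dend$.

\subsection{Cuts}

In the variables $x$, formula (\ref{compmould}) reads
\begin{equation}
  \label{glue}
  f'\circ_{a+1}f''=(x_b-x_a)\,f'(x_0,\dots,x_a,x_b,\dots,x_N)\,f''(x_a,\dots,x_b).
\end{equation}
If $f'$ and $f''$ have degree at least $2$, then $\{a,b\}$ is a
diagonal. We call it a \textit{cut} of the composite, with
\textit{factors} $f'$ and $f''$. A diagonal divides the polygon into
two smaller polygons, which both contain its ends.

By an irreducible polynomial of $f$, we mean an irreducible divisor of
its reduced numerator or denominator. Such a polynomial is homogeneous
and translation-invariant.

\begin{lemma}
  \label{cut}
  A diagonal is a cut of $f$ if and only if each irreducible polynomial
  of $f$ has all its variables in one of the two smaller polygons. The
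  factors are then unique. Moreover, a diagonal of one of the smaller
  polygons is a cut of $f$ if and only if it is a cut of the
  corresponding factor.
\end{lemma}

\begin{proof}
  The condition is necessary by (\ref{glue}). Assume that it holds for
  $\{a,b\}$. The only irreducible polynomial that can fit in both
  polygons is $x_b-x_a$. Every other one must go to the factor of its
  own polygon, with its exponent in $f$. The exponents of $x_b-x_a$ in
  $f'$ and $f''$ are then fixed by their weights. With this choice, the
  right-hand side of (\ref{glue}) is $f$ times a power of $x_b-x_a$. It
  has the same weight as $f$, so it is $f$.

  The last statement follows from the first. Indeed, the polynomials of
  the other polygon, including $x_b-x_a$, lie on one side of the new
  diagonal.
\end{proof}

\begin{lemma}
  \label{crossing}
  Let $a,b,c,d$ be vertices in cyclic order, such that $\{a,c\}$ and
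  $\{b,d\}$ are cuts of $f$. Then each irreducible polynomial of $f$
  has its variables in one of the arcs $[a,b]$, $[b,c]$, $[c,d]$,
  $[d,a]$. In particular, each side of the quadrilateral $abcd$ is a
  side of the polygon or a cut of $f$.
\end{lemma}

\begin{proof}
  These four arcs are the intersections of $[a,c]$ or $[c,a]$ with
  $[b,d]$ or $[d,b]$. One concludes by Lemma \ref{cut}.
\end{proof}

The key point is that cutting never leads out of the Dendriform operad.

\begin{proposition}
  \label{closed}
  If $f$ belongs to $\pdend$, so do its factors along any cut.
\end{proposition}

\begin{proof}
  Write $f=(x_b-x_a)f'f''$, with $f'$ of degree $m$. By Lemma
  \ref{cut}, $f'$ satisfies (a). Every diagonal of its polygon has an
  end other than $a$ and $b$. So the expansions in (c) can be taken
  with $x_a$ and $x_b$ fixed. It follows that $(x_b-x_a)^ef'$ satisfies
  (c) for every integer $e$. This function also satisfies (b) for the
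  arcs that avoid $a$ and $b$, and for their complements, because $f$
  does.

  Let $\delta'$ be the maximum of $\deg_If'$ over the arcs $I$ of the
  polygon of $f'$ which contain $b$ but not $a$. Define $\delta''$ in
  the same way for $f''$. Then $(x_b-x_a)^{-1-\delta'}f'$ satisfies
  (a), (b) and (c), and has weight $-m-1-\delta'$. The bound in Theorem
  \ref{equations} gives $\delta'\geq-1$. In the same way,
  $\delta''\geq-1$.

  Take two arcs where these maxima are reached. Their union is an arc
  of the large polygon, so (b) for $f$ gives $1+\delta'+\delta''\leq-1$.
  Hence $\delta'=\delta''=-1$. So $f'$ and $f''$ themselves satisfy the
  three conditions, and Theorem \ref{equations} applies.
\end{proof}

\subsection{The presentation}

An element of $\pdend$ of degree at least $2$ is called \textit{prime}
if it is not the composite of two such elements. By Proposition
\ref{closed}, this means that it has no cut. By Lemma \ref{cut}, this
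can be read from its irreducible polynomials. In particular, $\tau$
permutes the primes.

All elements of degree $2$ are prime, and there are infinitely many
primes in each degree $n\geq2$. For instance, let the scalars
$\lambda_a$ be all non-zero, with sum zero. Then
\begin{equation}
  \frac{\lambda_0x_0+\dots+\lambda_nx_n}{u_0u_1\cdots u_n}
\end{equation}
belongs to $\dend(n)$ by Theorem \ref{equations}, and it has no cut.

\begin{theorem}
  \label{main}
  The operad in sets $\pdend$ is generated by its primes, subject only
  to the four relations {\rm(\ref{four})} between $L$, $R$ and $M$.
  Thus it is the free product of $\NCP$ and the free operad on all the
  other primes.
\end{theorem}

\begin{proof}
  Let $\mathcal F$ be the operad defined by this presentation. It maps
  onto $\pdend$. Let us prove by induction on $N$ that each $f$ of
  degree $N$ has only one preimage. This is clear if $f$ is the unit or
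  a prime.

  Otherwise, every preimage is the composite of two elements of degree
  at least $2$, and this defines a cut $\gamma$ of $f$. The factors
  along $\gamma$ are unique by Lemma \ref{cut}, and so are their
  preimages by induction. So the preimage is determined by $\gamma$; we
  denote it by $[\gamma]$. By Proposition \ref{closed}, every cut of
  $f$ arises in this way. It remains to compare $[\gamma]$ and
  $[\gamma']$ for two distinct cuts.

  \textbf{Non-crossing case.} By Lemma \ref{cut}, $\gamma'$ is a cut of
  one of the factors along $\gamma$. By induction and Proposition
  \ref{closed}, the preimage of this factor is a composite along
  $\gamma'$. So $[\gamma]$ is a composite of three elements. By the
  associativity axioms of $\mathcal F$, it is also a composite along
  $\gamma'$. Hence $[\gamma]=[\gamma']$.

  \textbf{Crossing case, $N>3$.} Some side $\gamma''$ of the
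  quadrilateral spanned by $\gamma$ and $\gamma'$ is a diagonal. It is
  a cut by Lemma \ref{crossing}, and it crosses neither $\gamma$ nor
  $\gamma'$. The previous case gives $[\gamma]=[\gamma'']=[\gamma']$.

  \textbf{Crossing case, $N=3$.} By Lemma \ref{crossing}, $f$ is a
  Laurent monomial in $u_0,u_1,u_2,u_3$. Its exponents have sum $-3$.
  They are at least $-1$, because trees have only simple poles. So $f$
  is one of
  \begin{equation}
    \frac1{u_0u_1u_2},\qquad\frac1{u_0u_1u_3},\qquad
    \frac1{u_0u_2u_3},\qquad\frac1{u_1u_2u_3}.
  \end{equation}
  The equalities $[\gamma]=[\gamma']$ for these moulds are, in this
  order, the four relations (\ref{four}).
\end{proof}

In other words, the elements of $\pdend(n)$ for $n\geq2$ are in
bijection with decorated dissections of the polygon. Each cell carries
either a non-crossing plant or a prime other than $L,R,M$, and no two
cells with plants share a side.

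\begin{corollary}
  Let $S$ be any set of primes other than $L,R,M$. The suboperad of
  $\pdend$ generated by $L,R,M$ and $S$ is presented by the relations
  {\rm(\ref{four})}. It is stable under $\tau$ if $S$ is. If $S$ is
  finite in each degree, with generating series $s$, the generating
  series $P$ of this suboperad satisfies
  \begin{equation}
    x=\frac{P-P^2-P^3}{(1+P)^2}-s(P).
  \end{equation}
\end{corollary}

\begin{proof}
  The relations (\ref{four}) do not create or remove any generator
  other than $L,R,M$. So the presentation follows from Theorem
  \ref{main}. Stability follows from (\ref{A1}) and (\ref{A2}).

  An element of the free product is given uniquely by a plant at the
  root, possibly the unit, and by what is attached to its inputs. Each
  input is free, or carries an element of $S$ composed with arbitrary
  elements. So $P$ is the series of $\NCP$ evaluated at $x+s(P)$.
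\end{proof}

The empty set $S$ gives back the presentation of \cite{Ch}. If $S$ is
the orbit of $L-R$ under $\tau$, one finds
$P=x+6x^2+68x^3+965x^4+\cdots$.

\section{Products on all bimoulds}

\subsection{The bracket $\ARI$}

Let $f\circ g=\sum_if\circ_ig$ be the pre-Lie product of the operad
$\bim$. Fix a Cauchy kernel $E$, and let $\Delta(g)=g/E-E\und g$.
Define, as is done for moulds in \cite{Ch},
\begin{align}
  \ARIT(f,g)&=f\circ\Delta(g),\\
  \ARI(f,g)&=\ARIT(f,g)-\ARIT(g,f)+\MU(f,g)-\MU(g,f).
\end{align}
By Lemma \ref{insert}, $\ARIT(f,g)$ does not depend on $E$. It is term
by term the sum of flexions that defines Ecalle's $\mathrm{arit}(g)(f)$,
see \cite{Ec1} or \cite[\S2.2]{BKS}. The next statement explains the
known fact that $\ARI$ is a Lie bracket.

\begin{proposition}
  The map $\Delta$ is injective, and for all bimoulds $f$ and $g$,
  \begin{equation}
    \Delta(\ARI(f,g))=\Delta(f)\circ\Delta(g)-\Delta(g)\circ\Delta(f).
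  \end{equation}
\end{proposition}

\begin{proof}
  If $g$ has degree $n$, it is the residue of $\Delta(g)$ at
  $v_{n+1}=0$. In $\Delta(f)\circ\Delta(g)$, let us separate the inputs
  of $f$ from the additional input. Lemma \ref{insert} gives
  \begin{equation}
    \Delta(\ARIT(f,g))+\MU(f,g)/E+E\und\MU(g,f)-f/E\und g-g/E\und f.
  \end{equation}
  The result follows by antisymmetrization.
\end{proof}

\subsection{An obstruction}

One may hope that some other composition would make all bimoulds into
an anticyclic operad, with the formulas (\ref{three}) still valid. This
is impossible for every flexion unit of Remark \ref{examples},
including $1/u$.

\begin{theorem}
  \label{nogo}
  Let $E=b/v+Q$ be a flexion unit, with $b\in\kk$ and $Q$ polynomial in
  $v$. There is no anticyclic operad structure on the spaces $\bim(n)$,
  with unit $E$ and with the push as cyclic action, in which
  {\rm(\ref{three})} holds for $L_E,R_E,M_E$ and all $f,g$ of degree
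  $1$.
\end{theorem}

\begin{proof}
  Assume that such a structure exists, and let $\circ_i$ now denote its
  compositions. For $f,g,h$ of degree $1$, associativity and
  (\ref{three}) give
  \begin{equation}
    \label{assoc}
    \begin{gathered}
      \MU(f,g)\circ_1h=\MU(f\circ_1h,g),\qquad
      \MU(f,g)\circ_2h=\MU(f,g\circ_1h),\\
      (f/g)\circ_1h=(f\circ_1h)/g.
    \end{gathered}
  \end{equation}
  Let $c$ be the constant $1$ in degree $1$, and let
  $\partial=\partial_v$.

  We first show that $A\circ_1B=0$ when $A$ and $B$ have degree $1$ and
  are polynomial in $v$. One can assume that they do not involve
  $\eps$. Taylor's formula reads
  \begin{equation}
    A/c=\sum_r\MU\big(\partial^rA,(-v)^r/r!\big).
  \end{equation}
  Let us compose with $h$ in the first input, and differentiate at
  $v_2=0$. By (\ref{assoc}), this gives
  $\partial(A\circ_1h)=(\partial A)\circ_1h$. Using (\ref{A2}) and
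  $\tau\partial=-\partial\tau$, one also gets
  $\partial(h\circ_1B)=h\circ_1\partial B$. Write $A=\partial^rA'$ with
  $A'$ polynomial and $r$ large. Then
  $A\circ_1B=A'\circ_1\partial^rB=0$.

  Now let $X=(L_E\circ_2c)\circ_1c$ and $Y=(R_E\circ_2c)\circ_1c$. One
  has $X+Y=\MU(c,c)=1$. Since the terms $b/v$ cancel,
  \begin{align}
    L_E\circ_2c&=\MU(E,c)-E\und c=\MU(Q,c)-Q\circ_1(R_E\circ_2c),\\
    R_E\circ_1c&=\MU(c,E)-c/E=\MU(c,Q)-Q\circ_1(L_E\circ_1c).
  \end{align}
  Let us insert $c$ in the other input. As $Q\circ_1c=0$, one finds
  $X=-Q\circ_1Y$ and $Y=-Q\circ_1X$. As $Q\circ_1Q=0$, this forces
  $X=Y=0$, a contradiction.
\end{proof}

\end{document}
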